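\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\bg}{\overline g}
\newcommand{\hg}{\widehat g}
\newcommand{\bn}{\overline\nabla}
\newcommand{\bN}{\overline N}
\newcommand{\bnu}{\overline\nu}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\divv}{\operatorname{div}}

\begin{document}
\title[The capillary Heintze-Karcher inequality]{A short proof of the Heintze-Karcher inequality for capillary hypersurfaces in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Heintze-Karcher type inequalities of Chen and Pyo for capillary hypersurfaces in the hyperbolic space, including the equality case. The same argument applies whether the support is a totally geodesic plane, an equidistant hypersurface, a horosphere or a geodesic sphere. It integrates one differential inequality along normal geodesics, and it needs no Reilly formula, boundary value problem or regularity theory. The Alexandrov type theorems follow.
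\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We realize the hyperbolic space $(\mathbb H^{n+1},\bg)$, $n\geq2$, as the Poincar\'e ball or the Poincar\'e half-space,
\[
\Big(\{|x|<1\},\ \frac{4}{(1-|x|^2)^2}\delta\Big)\qquad\text{or}\qquad\Big(\{x_{n+1}>0\},\ \frac{1}{x_{n+1}^2}\delta\Big),
\]
where $\delta$ is the Euclidean metric. We write $\langle\cdot,\cdot\rangle$ for $\bg$, and $x_a=\delta(x,a)$ for a Euclidean unit vector $a$. A hypersurface $\Sigma$ with boundary on an umbilical hypersurface $S$ is \emph{capillary} if it meets $S$ at a constant angle $\theta$. The value $\theta=\frac\pi2$ is the \emph{free boundary} case. The mean curvature $H$ is always the average of the principal curvatures.

The model for the inequalities of this paper is due to Heintze and Karcher \cite{HK} and Ros \cite{Ros}.

\begin{thmA}
If a bounded smooth domain $\Omega\subset\mathbb R^{n+1}$ has $H>0$ on its boundary, then
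\[
\int_{\partial\Omega}\frac1H\,dA\geq(n+1)|\Omega|,
\]
with equality exactly for balls.
\end{thmA}

Theorem A can be proved with Reilly's formula \cite{Ros}, or by integration along normal geodesics \cite{HK,MR}. Brendle \cite{Br} obtained a weighted version, valid in $\mathbb H^{n+1}$, from the normal geodesics of a conformal metric. Li and Xia \cite{LX} extended it by means of a weighted Reilly formula. Free boundary versions were found by Pyo \cite{Pyo}, Wang and Xia \cite{WX1}, and Guo and Xia \cite{GX}.

For $\theta<\frac\pi2$ a sharp inequality needs an additional term. Jia, Xia and Zhang \cite{JXZ} found such a term in the Euclidean space, and Chen and Pyo \cite{CP} did so in $\mathbb H^{n+1}$. Guimar\~aes \cite{Gu} recently unified these results and extended them to substatic manifolds. All three papers solve a mixed boundary value problem and insert the solution into a Reilly formula. This requires control of the first and second derivatives of the solution at the edge $\partial\Sigma$, for which \cite{CP} uses Lieberman's weighted Schauder theory \cite{L1,L2}. We shall prove the inequalities of \cite{CP} without solving any partial differential equation.

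In the ball model put $V_0=\frac{1+|x|^2}{1-|x|^2}$ and $V_a=\frac{2x_a}{1-|x|^2}$. There are three settings in \cite{CP}. Each has a region $B$, a support $S\subset B$ of principal curvature $\kappa$, and a weight $V>0$ on $B$.
\begin{enumerate}[(I)]
\item \emph{Totally geodesic plane.} In the ball model,
\[
B=\{x_{n+1}\geq0\},\quad S=\{x_{n+1}=0\},\quad V=V_0,\quad\kappa=0.
\]
\item \emph{Equidistant hypersurface or horosphere.} In the half-space model, with $0\leq\phi<\frac\pi2$ and $a$ horizontal,
\[
B=\{x_{n+1}-1\geq x_a\tan\phi\},\quad S=\partial B,\quad V=\frac1{x_{n+1}},\quad\kappa=\cos\phi.
\]
\item \emph{Geodesic sphere of radius $R$.} In the ball model,
\[
B=\{V_0\leq\cosh R,\ x_a>0\},\quad S=B\cap\{V_0=\cosh R\},
\]
with $V=V_a$ and $\kappa=\coth R$.
\end{enumerate}

Throughout, $\Sigma\subset B$ is a smooth, compact, connected, embedded capillary hypersurface with $\Sigma\cap S=\partial\Sigma\neq\emptyset$. Together with a compact region $T\subset S$ it bounds an open set $\Omega$ with compact closure in $B$. The angle $\theta$ is measured inside $\Omega$. We set
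\[
\cA=\int_TV\,dA_T,\qquad\cL=\int_{\partial\Sigma}V\,ds,\qquad\cF=\cL\sin\theta-n\kappa\cA\cos\theta.
\]

\begin{thm}[{\cite[Theorems 1, 2 and 8]{CP}}]\label{main}
In each of the settings {\rm(I)--(III)}, suppose that $\theta\in(0,\frac\pi2]$ and that $H>0$ on $\Sigma$. Then $\cF>0$ and
\begin{equation}\label{HK}
\int_\Sigma\frac VH\,dA\geq(n+1)\int_\Omega V\,d\Omega+n\cos\theta\,\frac{\cA^2}{\cF}.
\end{equation}
Equality occurs precisely when $\Sigma$ is umbilical.
\end{thm}

In setting (I) the last term is $n\cot\theta\,(\int_TV_0)^2/\int_{\partial\Sigma}V_0$, as in \cite[Theorem 1]{CP}. In (II) and (III), Chen and Pyo write the denominator as the flux of a Killing field through $\partial\Sigma$. This flux equals $\cF$ by \eqref{flux} below. The unified form of the denominator, and its positivity, appear in \cite{Gu}.

The Alexandrov type theorems are a consequence.

\begin{thm}[{\cite[Theorems 3, 4, 9 and Corollary 1]{CP}}]\label{alex}
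In each of the settings {\rm(I)--(III)}, suppose that $\theta\in(0,\frac\pi2]$ and that $H$ is constant. If $H>0$, then $\Sigma$ is umbilical and not totally geodesic. The condition $H>0$ is automatic when $\theta=\frac\pi2$, in setting {\rm(I)}, and in setting {\rm(II)} when $\theta+\phi>\frac\pi2$.
\end{thm}

We use Brendle's normal geodesics for the metric $V^{-2}\bg$. The closest earlier argument is that of Wang and Xia \cite[Section 2]{WX2}, who applied them in a Euclidean half-ball with $\theta\leq\frac\pi2$ and obtained the inequality without the additional term. The new step here is the test function
\[
f=\chi(z)\frac VH+ns^2\chi'(z)\frac{V}{z_\nu},
\]
which takes the place of Brendle's $V/H$. Here $z$ is a height function over $S$, $\nu$ is the normal of the parallel hypersurfaces, $\chi$ is a cutoff vanishing near $S$, and $s$ is a constant. When $f$ is differentiated against the area element, the first summand produces a multiple of $\chi'/H$ and the second a multiple of $\chi'H$. The arithmetic-geometric mean inequality then eliminates $H$, and \eqref{HK} follows as the cutoff becomes sharp.

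\begin{rem}
Normal geodesics have been used to prove capillary inequalities with other additional terms. Delgadino and Weser \cite{DW} add the volume of a region attached to $T$. Jia, Wang, Xia and Zhang \cite{JWXZ}, Wang and Xia \cite{WX2} and, in setting (I), Hu, Wei, Xia and Zhou \cite{HWXZ} use anisotropic or Finsler normal flows, which also allow obtuse angles. These flows give a term $\cos\theta\int_\Sigma w/H$, where $w$ is the normal component of a Killing field. By \eqref{flux}, the term in \eqref{HK} is $\cos\theta\,(\int_\Sigma w)^2/\int_\Sigma Hw$. If $w\geq0$, the former dominates the latter by the Cauchy-Schwarz inequality. Theorem \ref{main} makes no assumption on the sign of $w$, so that deduction is not available in general. We use none of these results.
\end{rem}

Section 2 records the facts we need about the two models. Section 3 describes the parallel hypersurfaces of $\Sigma$, and Section 4 contains the proofs of both theorems.

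\section{Preliminaries}

\subsection{Capillary hypersurfaces and their supports}
Let $\bn$ be the Levi-Civita connection of $\bg$. Let $\nu$ and $\bN$ be the unit normals of $\Sigma$ and $S$ pointing out of $\Omega$ and $B$. Let $\mu$ and $\bnu$ be the outward unit conormals of $\partial\Sigma$ in $\Sigma$ and in $T$. The second fundamental form of $\Sigma$ is $h=\langle\bn\nu,\cdot\rangle$, and $nH=\operatorname{tr}h$. A subscript $\nu$, $\bN$, $\mu$ or $\bnu$ denotes a directional derivative. Along $\partial\Sigma$,
\begin{equation}\label{angle}
\bN=\sin\theta\,\mu-\cos\theta\,\nu,\qquad\mu=\sin\theta\,\bN+\cos\theta\,\bnu.
\end{equation}

The proof of Theorem \ref{main} uses only the following features of the three settings.

\begin{prop}\label{models}
In each of {\rm(I)--(III)} the following hold.
\begin{enumerate}[\rm(a)]
\item There is a smooth function $z$, positive on $B\setminus S$, with $z=0$ and $\bn z=-\bN$ on $S$, such that
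\begin{equation}\label{hess}
\bn^2V=V\bg,\qquad\bn^2z=(z-\kappa)\bg,\qquad\langle\bn V,\bn z\rangle=(z-\kappa)V.
\end{equation}
In particular, $V_{\bN}=\kappa V$ on $S$, and $\bn_e\bN=\kappa e$ for $e$ tangent to $S$.
\item With the metric $\hg=V^{-2}\bg$, the region $B$ is a convex subset of a simply connected space form $\widehat M$. Its interior is $B\setminus S$, and $S$ is totally geodesic.
\item There is a Killing field $Y$ of $\bg$ with $\langle Y,\bN\rangle=-V$ on $S$.
\end{enumerate}
\end{prop}

We check this in the next two subsections. The Killing fields are those of \cite{WX1,CP}.

\subsection{The Poincar\'e ball model}
The functions $V_0$ and $V_a$ are the time coordinate and a space coordinate on the hyperboloid. Hence both solve $\bn^2u=u\bg$, and
\[
|\bn V_0|^2=V_0^2-1,\qquad|\bn V_a|^2=V_a^2+1,\qquad\langle\bn V_0,\bn V_a\rangle=V_0V_a.
\]
The field $Y_a=\frac12(1+|x|^2)a-x_ax$ generates hyperbolic translations, and it satisfies $\langle Y_a,x\rangle=V_a$.

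In (I), let $a$ be the last coordinate vector $E_{n+1}$, and take $z=V_a$ and $Y=Y_a$. The metric $\hg=4(1+|x|^2)^{-2}\delta$ is the round metric, and $B$ is the intersection of an open and a closed hemisphere.

In (III), where $\bN=x/\sinh R$, take $z=(\cosh R-V_0)/\sinh R$ and $Y=-\sinh R\,Y_a$. The metric $\hg=x_a^{-2}\delta$ is the hyperbolic metric of $\{x_a>0\}$. The Euclidean half-ball $B$ is a closed half-space for this metric.

\subsection{The Poincar\'e half-space model}
In (II) we have $\bN=x_{n+1}(\sin\phi\,a-\cos\phi\,E_{n+1})$. Take
\[
z=\cos\phi-\frac{\cos\phi+x_a\sin\phi}{x_{n+1}},\qquad Y=\cos\phi\,x-\sin\phi\,a.
\]
The functions $1/x_{n+1}$ and $x_a/x_{n+1}$ are again linear on the hyperboloid, and $\bn V=-E_{n+1}$. This gives \eqref{hess}. The field $Y$ is Killing because dilations and horizontal translations are isometries. The conditions on $S$ follow by substituting $x_{n+1}\cos\phi=\cos\phi+x_a\sin\phi$. Finally $\hg=\delta$, and $B$ is the intersection of an open and a closed Euclidean half-space.

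\section{Parallel hypersurfaces in the conformal metric}

In this section $\theta\in(0,\frac\pi2]$ and $H>0$ on $\Sigma$. Distances and geodesics are those of $\widehat M$, while all other quantities refer to $\bg$. The first lemma is the nearest point argument of \cite[Section 2]{WX2}.

\begin{lem}\label{foot}
Let $y\in\Omega$, let $p\in\Sigma$ be a point nearest to $y$, and let $\gamma$ be the unit speed shortest geodesic from $p$ to $y$. Then $\gamma\setminus\{p\}\subset\Omega$, $p\notin\partial\Sigma$, and $\gamma'(0)=-V\nu$.
\end{lem}

\begin{proof}
The set $\gamma\setminus\{p\}$ misses $\Sigma$ by minimality and misses $S$ by convexity, so it lies in $\Omega$. Hence $v=\gamma'(0)$ satisfies $\langle v,\nu\rangle\leq0$.

Suppose that $p\in\partial\Sigma$. Moving $p$ along $\Sigma$ in the direction $-\mu$ cannot decrease its distance to $y$, so $\langle v,\mu\rangle\geq0$. By \eqref{angle}, $\langle v,\bN\rangle\geq0$. But $\gamma$ enters $B\setminus S$ and $S$ is totally geodesic, so $\langle v,\bN\rangle<0$, a contradiction. Thus $p$ is an interior point of $\Sigma$, and $v$ is the inward $\hg$-unit normal $-V\nu$.
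\end{proof}

For $p\in\Sigma\setminus\partial\Sigma$, let $t\mapsto\Phi(p,t)$ be the geodesic from $p$ with initial velocity $-V\nu$, and put
\[
\tau(p)=\sup\{t>0:\ \Phi(p,t)\in\Omega,\ \operatorname{dist}(\Phi(p,t),\Sigma)=t\}.
\]
This is a positive bounded Borel function. We call $\Phi(p,[0,\tau(p)))$ the \emph{ray} from $p$.

If $0<t<\tau(p)$, then $\Phi(p,t)\in\Omega$ by Lemma \ref{foot}. Since the geodesic minimizes the distance to $\Sigma$ beyond time $t$, the point $\Phi(p,t)$ is not focal, and $p$ is its only nearest point. So $\Phi$ is injective on $\{0<t<\tau(p)\}$, and the parallel hypersurfaces $\Phi(\cdot,t)$ are smooth near each ray. We keep the symbols $\nu$, $h$, $H$ for them, and write $J\,dA$ for their area element, so that $J(p,0)=1$. By the Gauss lemma, $\partial_t\Phi=-V\nu$.

By Lemma \ref{foot}, every point of $\Omega$ is of the form $\Phi(p,t)$ with $0<t\leq\tau(p)$. The graph of $\tau$ has measure zero, so the area formula gives
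\begin{equation}\label{area}
\int_\Omega u\,d\Omega=\int_\Sigma\int_0^{\tau(p)}u\,VJ\,dt\,dA
\end{equation}
for every bounded continuous function $u$ on $\Omega$.

\begin{lem}\label{evolution}
Along each ray, $H$ stays positive and $q=z_\nu/V$ is constant. Moreover,
\begin{equation}\label{ode}
\partial_tJ=-nHVJ,\qquad\partial_tz=-qV^2,\qquad\partial_t\frac VH=-(1+\rho)V^2,
\end{equation}
where $\rho=\frac{|h|^2}{nH^2}-1\geq0$ vanishes exactly at umbilical points.
\end{lem}

\begin{proof}
Let $\nabla$ and $\Delta$ be the gradient and Laplacian of the parallel hypersurfaces. The standard variation formulae \cite[Theorem 3.2]{HP} for the velocity $-V\nu$ are
\[
\partial_tJ=-nHVJ,\qquad\bn_t\nu=\nabla V,\qquad n\,\partial_tH=\Delta V+(|h|^2-n)V.
\]
We have $\partial_tV=-VV_\nu$ and, by \eqref{hess}, $\Delta V=nV-nHV_\nu$. Therefore $\partial_t(H/V)=|h|^2/n$. This shows that $H>0$ and gives the last equation in \eqref{ode}. Again by \eqref{hess},
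\[
\partial_t(z_\nu)=-V\,\bn^2z(\nu,\nu)+\langle\bn z,\bn V-V_\nu\nu\rangle=-z_\nu V_\nu.
\]
Hence $\partial_tq=0$. Finally, $\partial_tz=-Vz_\nu=-qV^2$.
\end{proof}

\begin{rem}
The equation for $V/H$ is Brendle's \cite{Br}. The constant $q$ is the Clairaut integral of $\bn z$, which is a Killing field of $\hg$. Its Euclidean analogue is implicit in \cite[Section 4]{WX2}.
\end{rem}

\section{Proofs of Theorem \ref{main} and Theorem \ref{alex}}

We begin with the flux and Minkowski type identities (compare \cite{WX1,CP}). They are not needed for the inequality \eqref{HK}. They identify $\cF$ with the denominators of \cite{CP} and show that equality is attained.

\begin{prop}\label{identities}
With no assumption on $H$, we have
\begin{equation}\label{flux}
\int_\Sigma\langle Y,\nu\rangle\,dA=\cA,\qquad\int_\Sigma nH\langle Y,\nu\rangle\,dA=-\int_{\partial\Sigma}\langle Y,\mu\rangle\,ds=\cF.
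\end{equation}
If $H$ is constant, then $\cF=nH\cA$. If $H$ is a positive constant, then the two sides of \eqref{HK} are equal.
\end{prop}

\begin{proof}
The first identity holds because $Y$ is divergence free in $\Omega$. The tangential part of $Y$ has divergence $-nH\langle Y,\nu\rangle$ on $\Sigma$ and $n\kappa V$ on $T$. In particular $\int_{\partial\Sigma}\langle Y,\bnu\rangle\,ds=n\kappa\cA$, and the rest of \eqref{flux} follows from \eqref{angle}.

Next, integrate the Laplacian of $V$ over $\Omega$, over $T$ and over $\Sigma$. By \eqref{hess} and \eqref{angle},
\begin{gather}
\int_\Sigma V_\nu\,dA=(n+1)\int_\Omega V\,d\Omega-\kappa\cA,\qquad\int_{\partial\Sigma}V_{\bnu}\,ds=n(1-\kappa^2)\cA,\label{green}\\
n\int_\Sigma(V-HV_\nu)\,dA=\int_{\partial\Sigma}V_\mu\,ds=\kappa\cF+n\cA\cos\theta.\label{mink}
\end{gather}
If $H$ is constant, then \eqref{flux} gives $\cF=nH\cA$, and \eqref{green} and \eqref{mink} give
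\[
\int_\Sigma V\,dA=(n+1)H\int_\Omega V\,d\Omega+\cA\cos\theta.
\]
If $H>0$, division by $H=\cF/(n\cA)$ yields equality in \eqref{HK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{HK} with the nonnegative term
\[
\cR=\int_\Sigma\int_0^{\tau(p)}\rho\,V^2J\,dt\,dA
\]
added to its right side. By \eqref{ode},
\begin{equation}\label{brendle}
-\partial_t\Big(\frac VHJ\Big)=(n+1+\rho)V^2J.
\end{equation}
If $\theta=\frac\pi2$, then $\cF=\cL>0$, and it suffices to integrate \eqref{brendle} along the rays and apply \eqref{area}. From now on let $\theta<\frac\pi2$.

\medskip
\noindent\textbf{Step 1: the inequality along a ray.}
Fix a smooth nondecreasing function $\chi_1$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. Write $\chi=\chi_1(z/\varepsilon)$, and let $\chi'$ and $\chi''$ be its derivatives with respect to $z$. Since $z_\nu=\cos\theta>0$ on $\partial\Sigma$, we may take $\varepsilon$ so small that $q>0$ on $\Sigma\cap\{z\leq\varepsilon\}$ and $\bn z\neq0$ on $\overline\Omega\cap\{z\leq\varepsilon\}$.

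Let $s\geq0$ be a constant. On a ray with $q>0$, define
\[
f=\chi\frac VH+ns^2\frac{\chi'}{q}\geq0.
\]
By Lemma \ref{evolution},
\[
-\partial_t(fJ)=\Big[(n+1+\rho)\chi+\Big(\frac{qV}{H}+n^2s^2\frac{H}{qV}\Big)\chi'+ns^2\chi''\Big]V^2J.
\]
The coefficient of $\chi'$ is at least $2ns$, so
\begin{equation}\label{key}
-\partial_t(fJ)\geq\big[(n+1+\rho)\chi+2ns\chi'+ns^2\chi''\big]V^2J.
\end{equation}
A ray with $q\leq0$ starts in $\{z>\varepsilon\}$, and it stays there because $\partial_tz=-qV^2\geq0$. On such a ray $\chi=1$ and $\chi'=\chi''=0$. There we set $f=V/H$, and \eqref{key} holds by \eqref{brendle}.

Integrate \eqref{key} along each ray, discarding the nonnegative value of $fJ$ at the far end, and then integrate over $\Sigma$. By \eqref{area},
\begin{equation}\label{integrated}
\begin{aligned}
\int_\Sigma\Big(\chi\frac VH+ns^2\chi'\frac{V}{z_\nu}\Big)dA\geq{}&\int_\Omega\big[(n+1)\chi+2ns\chi'+ns^2\chi''\big]V\,d\Omega\\
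&+\int_\Sigma\int_0^{\tau(p)}\chi\rho\,V^2J\,dt\,dA,
\end{aligned}
\end{equation}
where $\chi'/z_\nu$ is read as $0$ off the support of $\chi'$.

\medskip
\noindent\textbf{Step 2: the limit $\varepsilon\to0$.}
The terms of \eqref{integrated} that contain $\chi$ converge monotonically, since $\chi\uparrow1$ on $\{z>0\}$. We have $|\bn z|=1$ on $T$, and $|\nabla z|=\sin\theta>0$ on $\partial\Sigma$. So for $u$ continuous near $T$, respectively near $\partial\Sigma$, the coarea formula gives
\[
\int_\Omega\chi'u\,d\Omega\to\int_Tu\,dA_T,\qquad\int_\Sigma\chi'u\,dA\to\frac1{\sin\theta}\int_{\partial\Sigma}u\,ds.
\]
In particular,
\[
\int_\Omega\chi'V\,d\Omega\to\cA,\qquad\int_\Sigma\chi'\frac V{z_\nu}\,dA\to\frac{\cL}{\sin\theta\cos\theta}.
\]
For the term with $\chi''$, put $Z=V\bn z/|\bn z|^2$. On $T$, \eqref{hess} gives
\[
\divv Z=\langle\bn V,\bn z\rangle+V\,\overline\Delta z-2V\,\bn^2z(\bN,\bN)=-n\kappa V.
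\]
The field $\chi'Z$ is smooth and vanishes near $T$, so by the divergence theorem
\[
\int_\Omega\chi''V\,d\Omega=\int_\Sigma\chi'\langle Z,\nu\rangle\,dA-\int_\Omega\chi'\divv Z\,d\Omega\ \to\ \cL\cot\theta+n\kappa\cA.
\]
Since $\frac1{\sin\theta\cos\theta}-\cot\theta=\tan\theta$, the limit of \eqref{integrated} is
\begin{equation}\label{quadratic}
\int_\Sigma\frac VH\,dA\geq(n+1)\int_\Omega V\,d\Omega+\cR+n\Big(2s\cA-s^2\frac{\cF}{\cos\theta}\Big).
\end{equation}
This holds for every $s\geq0$, and $\cA>0$. Letting $s\to\infty$ shows that $\cF>0$. The choice $s=\cA\cos\theta/\cF$ gives \eqref{HK} with the additional term $\cR$.

\medskip
\noindent\textbf{Step 3: equality.}
Let $\theta\in(0,\frac\pi2]$. Equality in \eqref{HK} forces $\cR=0$. Since $\tau>0$ and $\rho$ is continuous along rays, $\rho(p,0)=0$ for almost every $p\in\Sigma$, and hence for every $p$. Thus $\Sigma$ is umbilical. Conversely, if $\Sigma$ is umbilical, then $H$ is constant by the Codazzi equation, and Proposition \ref{identities} gives equality.
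\end{proof}

\begin{rem}
The conventions that $\Sigma$ is connected and $n\geq2$ enter only in the last sentence of the proof. Steps 1 and 2 do not use that $\theta$ is constant. For a variable angle in $(0,\frac\pi2)$ they give \eqref{quadratic} with $\int_{\partial\Sigma}V\tan\theta\,ds-n\kappa\cA$ in place of $\cF/\cos\theta$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{alex}]
If $H$ is a positive constant, then equality holds in \eqref{HK} by Proposition \ref{identities}. By Theorem \ref{main}, $\Sigma$ is umbilical, and it is not totally geodesic because $H\neq0$.

For any constant $H$, the identity $\cF=nH\cA$ shows that $H$ has the sign of $\cF$. If $\theta=\frac\pi2$ or $\kappa=0$, then $\cF=\cL\sin\theta>0$. It remains to consider (II) with $\theta+\phi>\frac\pi2$, so that $\phi>0$. Here $|\bn V|=V$ and $V_{\bN}=V\cos\phi$, hence $V_{\bnu}\leq V\sin\phi$. The second identity in \eqref{green} now gives $\cL\geq n\cA\sin\phi$. Therefore $\cF\geq-n\cA\cos(\theta+\phi)>0$.
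\end{proof}

\end{document}
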